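\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Q}{\mathbb{R}^N\times(0,T)}
\newcommand{\cQ}{\mathbb{R}^N\times[0,T]}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title[A Simple Proof of Short Time Uniqueness]
{A Simple Proof of Short Time Uniqueness for\\
Nonlocal and Non-monotone Geometric Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlocal front propagation, short time uniqueness, avoidance
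principle, dislocation dynamics, FitzHugh-Nagumo system, viscosity solution}
\subjclass[2020]{35A02, 35D40, 35K65, 53E10}

\begin{abstract}
We give a simple proof of the theorem of Barles, Ley and Mitake on short time
uniqueness for nonlocal, non-monotone geometric equations of second order.
It rests on one estimate for the distance between level sets and on one change
of variables. No Lipschitz or H\"older estimate for the solutions is used, and
no cone property or perimeter bound for the fronts.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with compact fronts $\Gamma_t=\partial\Omega_t\subset\R^N$
whose normal velocity
\begin{equation}\label{law}
V=h(x,t,\Omega_t,n(x),Dn(x))
\end{equation}
involves the enclosed region as well as the normal $n$ and the curvature.
In the level set approach \cite{CGG,ES,G}, the front is the zero set of a
solution of
\begin{equation}\label{nonlocal}
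\left\{
\begin{aligned}
&u_t+H[\one_{\{u\ge0\}}](x,t,Du,D^2u)=0 &&\text{in } \Q,\\
&u(\cdot,0)=u_0 &&\text{in } \R^N.
\end{aligned}
\right.
\end{equation}
The standard examples are curvature flows with a nonlocal forcing term. In
dislocation dynamics this term is the convolution of $\one_{\Omega_t}$ with a
bounded kernel of variable sign. In the FitzHugh-Nagumo type system it is a
function of the solution of a heat equation whose source depends on
$\one_{\Omega_t}$. It may also be a function of the volume of $\Omega_t$. These
motions need not preserve inclusions, so uniqueness does not follow from a
comparison principle.

Weak solutions were constructed in \cite{GGI,SS,BCLM1,BCLM3}. For first-order
equations, uniqueness was proved for short time in \cite{AHBM} and for expanding
fronts in \cite{ACM,BL,BCLM1,BCLM2}. Dislocation dynamics with a curvature term
was treated in \cite{F} for graphs and in \cite{FM} by minimizing movements. The
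general result is due to Barles, Ley and Mitake \cite[Theorem 10]{BLM}: if $u_0$
increases at a positive rate along a vector field $\nu$ near its zero set, then
weak solutions of \eqref{nonlocal} are classical and unique for a short time.
Later, Kim and Kwon \cite{KK} obtained global uniqueness for a class of
volume-dependent flows of strongly star-shaped sets. We know of no other proof
of the general theorem, and our purpose is to give a simpler one
(Theorem \ref{uniqueness}).

We keep two ideas from the earlier work. The first, from \cite{BLM} and with
roots in \cite{BSS,BCL}, is to propagate the inequality
\begin{equation}\label{intro-key}
u(x+\lam\nu(x),t)\ge u(x,t)+\lam\eta(t)\quad\text{near the front.}
\end{equation}
The second, from \cite{BCLM2,BLM}, is that two solutions at uniform distance
$\del$ have indicator functions which differ only in a strip $\{|u|\le\del\}$.

To carry this out, \cite{BLM} proves a Lipschitz estimate by doubling variables,
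and then a continuous dependence estimate, of the type studied in \cite{JK}, by
a second doubling which relies on the first. A truncation argument gives
\eqref{intro-key}. The heat potential of the strip is then bounded by means of a
lower gradient bound, an increase principle, an interior cone property and
\cite[Lemma 4.4]{BCLM2}. That lemma depends in turn on the co-area formula and
on the perimeter estimate \cite[Theorem 5.8]{BCLM2}.

Two observations replace these steps. The first is that one can double variables
on the indicator functions of two level sets. The extremal point then does not
depend on the penalization parameter, which may be chosen \emph{afterwards} to
give the gradient any convenient length. So no gradient bound is needed. The
outcome is that, if two equations differ by $\kap(t)$, then for each $(z,\tau)$
there are points $x,y$ with
\[
u_1(x,0)\ge u_1(z,\tau),\qquad u_2(y,0)\le u_2(z,\tau),\qquad
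|x-y|^2\le C\int_0^\tau\kap^2\,dt,
\]
as long as the integral is small. Both \eqref{intro-key} and continuous
dependence can now be read off from the initial datum.

The second observation is that, by \eqref{intro-key}, the map $I+\lam\nu$ pushes
$\{u\ge-\del\}$ into $\{u>\del\}$ for some $\lam$ of order $\del$. Changing
variables gives
\[
\int_{\{|u(\cdot,t)|\le\del\}}g\,dx\le C\del\int_{\R^N}(g+|Dg|)\,dx
\qquad\text{for } g\ge0 .
\]
The gradient of the heat kernel has $L^1$ norm of order $t^{-1/2}$, which is
integrable. Hence this inequality treats the heat kernel and bounded kernels
together.

Both tools have precedents. The first is a quantitative avoidance principle. For
mean curvature flow, the monotonicity of the distance between two fronts goes
back to \cite{ES}; versions with different forcing terms or mobilities appear in
\cite{CMNP,BR}, and related sup-convolutions in \cite{KK}. For constant $g$, the
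change of variables is the volume estimate in \cite[Lemma 11]{BLM}. Inserting a
weight parallels the classical proof of the trace inequality by a transversal
vector field \cite[Section 1.5]{Gr}.

\medskip

Section 2 contains the distance estimate. In Section 3 we deduce
\eqref{intro-key} and estimate the strips. The uniqueness theorem is stated and
proved in Section 4, and Section 5 comments on its applications. The proof quotes
only two standard facts on viscosity solutions, which are stated in Section 2.

\medskip
\noindent
{\bf Notations.}
$B(x,r)$ is the open ball, $\cS^N$ the space of symmetric $N\times N$ matrices,
and $|X|$ the operator norm. The semicontinuous envelopes of $H$ are $H^*$ and
$H_*$. Assumptions keep the labels they have in \cite{BLM}, whose statements are
numbered as in the arXiv version.

\section{Continuous Dependence of Level Sets}

We begin with local equations
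\begin{equation}\label{local}
u_t+H(x,t,Du,D^2u)=0\quad\text{in } \Q,
\end{equation}
understood in the viscosity sense. We call $H$ \emph{admissible} if it has the
following properties.
\begin{itemize}
\item[(A1)] $H$ is continuous on $\cQ\times(\R^N\setminus\{0\})\times\cS^N$.
\item[(A2)] $H(x,t,p,X)\ge H(x,t,p,Y)$ whenever $X\le Y$.
\item[(A3)] $H^*(x,t,0,0)=H_*(x,t,0,0)$.
\item[(A5)] $H(x,t,\alpha p,\alpha X+\beta p\otimes p)=\alpha H(x,t,p,X)$ for
$\alpha>0$, $\beta\in\R$.
\end{itemize}
By (A5), the common value in (A3) is $0$, and $H$ is bounded on bounded sets.
By (A2), it follows that
\begin{equation}\label{singular}
H_*(x,t,0,X)\ge0\ge H^*(x,t,0,Y)\quad\text{if } X\le0\le Y.
\end{equation}

For $x,y\in\R^N$ and $\ep>0$, let $p$ and $A$ be the gradient in $x$ and the
Hessian in $(x,y)$ of $|x-y|^4/\ep^4$. Thus $|p|=4|x-y|^3/\ep^4$, and $A=0$ if
$x=y$. We consider matrices $X,Y\in\cS^N$ with
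\begin{equation}\label{matrix}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le A+\rho A^2 .
\end{equation}
The structure conditions of \cite{BLM} that we need share one form. A pair
$(H_1,H_2)$ satisfies (S), with constants $R,M,C>0$ and \emph{defect}
$\kap=\kap(x,t)\ge0$, if
\begin{equation}\tag{S}
H_2(y,t,p,Y)-H_1(x,t,p,X)\le
C\Bigl(\frac{|x-y|^4}{\ep^4}+\kap+\frac{\kap^2|x-y|^2}{\ep^4}+\rho|A^2|\Bigr)
\end{equation}
whenever $\ep,\rho\in(0,1)$, $x,y\in\ol B(0,R)$, $0<|p|\le M$ and \eqref{matrix}
holds. The condition remains true if $\kap$ is increased. We attach to it the
constants
\begin{equation}\label{constants}
K:=C\Bigl(\frac12+\frac1M\Bigr),\qquad M_1:=(Ke^{KT})^{1/2},\qquad
r_0:=(M/4)^{1/3}.
\end{equation}

\begin{thm}[Distance between Level Sets]\label{distance}
Let $H_1,H_2$ be admissible, and let $u_1,u_2\in C(\cQ)$ be a subsolution of
\eqref{local} for $H_1$ and a supersolution for $H_2$, both equal to $-1$ for
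$|x|\ge R$. Let $\tau\in(0,T]$. Assume that {\rm (S)} holds for $t\in[0,\tau]$
with a continuous defect $\kap=\kap(t)$, and that
\[
\ell:=M_1\Bigl(\int_0^\tau\kap(t)^2\,dt\Bigr)^{1/2}<r_0 .
\]
Then for every $(z,s)\in\R^N\times[0,\tau]$ there are $x,y\in\ol B(0,R)$ with
\[
u_1(x,0)\ge u_1(z,s),\qquad u_2(y,0)\le u_2(z,s),\qquad |x-y|\le\ell .
\]
In particular, if $u_1$ and $u_2$ have the same $L$-Lipschitz initial datum, then
$u_1-u_2\le L\ell$ on $\R^N\times[0,\tau]$.
\end{thm}

\begin{rem}
Some numerical factors in $p$ and $A$ are omitted in the displayed assumptions
of \cite{BLM}. We read $p$ and $A$ as the derivatives of the test function,
which is how they are used there. The restriction $|p|\le M$ is taken in its
weakest sense: any one value $M>0$ will do.
\end{rem}

We use the following two facts about admissible Hamiltonians.

\smallskip
\noindent
\emph{Invariance} (\cite[Theorem 4.2.1]{G}; see also the Appendix). If $u$ is a
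continuous subsolution and $a\in\R$, then $\one_{\{u\ge a\}}$ is a subsolution.
If $u$ is a continuous supersolution, then $\one_{\{u>a\}}$ is a supersolution.

\smallskip
\noindent
\emph{Ishii's lemma} (\cite[Theorem 8.3]{CIL}, combined with the viscosity
inequalities). Let $f_1$ be a bounded upper semicontinuous subsolution for $H_1$
and $f_2$ a bounded lower semicontinuous supersolution for $H_2$. Suppose that
$b$ is $C^1$ and that
\begin{equation}\label{doubled}
f_1(x,t)-f_2(y,t)-\ep^{-4}\bigl(|x-y|^4+b(t)\bigr)
\end{equation}
has a local maximum at $(x,y,t)$, with $0<t<T$. Then for each $\rho>0$ there are
$X,Y$ satisfying \eqref{matrix} and
\begin{equation}\label{ishii}
\ep^{-4}b'(t)\le (H_2)^*(y,t,p,Y)-(H_1)_*(x,t,p,X).
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{distance}}]
By continuity and compactness, it suffices to treat $s<\tau$ and to obtain
$|x-y|\le d$ for a given $d\in(\ell,r_0)$. The function
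\[
q(t):=e^{-Kt}\Bigl(d^2-K\int_0^te^{K\sigma}\kap(\sigma)^2\,d\sigma\Bigr)
\]
satisfies $0<q\le d^2$ and $q'=-K(q+\kap^2)$ on $[0,\tau]$. Put
$b(t):=\gamma/(\tau-t)-q(t)^2$, with $\gamma>0$ so small that $b(s)<0$. Then
\begin{equation}\label{barrier}
b'>2Kq(q+\kap^2)>0\quad\text{on } [0,\tau).
\end{equation}

Let $a_i:=u_i(z,s)$. We minimize $\phi(x,y,t):=|x-y|^4+b(t)$ over
\[
\Sigma:=\{(x,y,t)\mid 0\le t<\tau,\ u_1(x,t)\ge a_1,\ u_2(y,t)\le a_2\}.
\]
Projecting $x$ and $y$ onto $\ol B(0,R)$ preserves $\Sigma$ and does not increase
$\phi$. Also $b(t)\to\infty$ as $t\to\tau$. So the minimum is attained at a point
$(x,y,t)$ with $x,y\in\ol B(0,R)$. It is negative because $(z,z,s)\in\Sigma$.
Hence $r:=|x-y|$ satisfies
\begin{equation}\label{r-small}
r^2<q(t)\le d^2<r_0^2 .
\end{equation}
If $t=0$, we are done. Suppose that $t>0$.

Set $f_1:=\one_{\{u_1\ge a_1\}}$ and $f_2:=\one_{\{u_2>a_2\}}$. For times less
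than $\tau$, the difference $f_1-f_2$ in \eqref{doubled} equals $1$ on $\Sigma$
and is at most $0$ elsewhere. As $\phi$ is continuous, $(x,y,t)$ is a local
maximum point of \eqref{doubled} \emph{for every} $\ep>0$.

If $r=0$, then $p=0$ and $X\le0\le Y$. So \eqref{ishii} and \eqref{singular} give
$b'(t)\le0$, contrary to \eqref{barrier}. If $r>0$, choose $\ep^4:=4r^3/M$. Then
$|p|=M$, and $\ep<1$ by \eqref{r-small}. Combining \eqref{ishii} with (S) and
letting $\rho\to0$, we find
\[
b'(t)\le C\Bigl(r^4+\frac4M\kap r^3+\kap^2r^2\Bigr)
\le 2Kr^2(r^2+\kap^2)\le 2Kq(q+\kap^2).
\]
This again contradicts \eqref{barrier}.
\end{proof}

\begin{ex}\label{example}
Let $H_i=-c_i(x,t,p)|p|-\tr(\sigma_i\sigma_i^T(x,t,p)X)$, where the matrices
$\sigma_i$ are bounded and
\[
|c_1(x,t,p)-c_2(y,t,p)|+|\sigma_1(x,t,p)-\sigma_2(y,t,p)|\le C_0(|x-y|+\kap).
\]
Then (S) holds. Indeed, with $r=|x-y|$, the first-order terms contribute at most
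$C_0(4r^4/\ep^4+M\kap)$. For the second-order terms, apply \eqref{matrix} to each
pair $\zeta=(\zeta_1,\zeta_2)$ of corresponding columns of $\sigma_1(x,t,p)$ and
$\sigma_2(y,t,p)$, and use
$\langle A\zeta,\zeta\rangle\le12r^2\ep^{-4}|\zeta_1-\zeta_2|^2$.
\end{ex}

\section{The Key Estimate and Strips around Fronts}

From now on the initial datum satisfies the two conditions of \cite{BLM}.
\begin{itemize}
\item[(I1)] $u_0$ is Lipschitz continuous, with a constant $L>0$. Moreover
$|u_0|\le1$, and $u_0=-1$ outside a ball.
\item[(I2)] There are $\lam_0,\del_0\in(0,1)$, $\eta_0>0$ and a vector field
$\nu$ such that
\[
u_0(x+\lam\nu(x))\ge u_0(x)+\lam\eta_0
\quad\text{if } |u_0(x)|\le\del_0,\ 0\le\lam\le\lam_0 .
\]
\end{itemize}
We use the normalization of \cite[Section 3]{BLM}, obtained by mollifying a
continuous field and reducing $\eta_0$ and $\lam_0$: the field $\nu$ is smooth,
$\lam_0\|\nu\|_\infty<1$ and $\lam_0\|D\nu\|_\infty<1$. For
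$\lam\in[0,\lam_0]$, the map $\psi_\lam:=I+\lam\nu$ is then a $2$-Lipschitz
diffeomorphism of $\R^N$. We write
\[
\xi_\lam:=\psi_\lam^{-1},\qquad
P_\lam(y):=D\xi_\lam(\psi_\lam(y))=(I+\lam D\nu(y))^{-1}.
\]
Two more conditions are imposed on $H$.
\begin{itemize}
\item[(A6)] $|H(x,t,p,X)-H(x,t,p,Y)|\le L_H|X-Y|$ for some constant $L_H$.
\item[(A7)] For each $R>0$ there are $M,C_H>0$ such that, for all
$\lam\in[0,\lam_0]$, the pair $(H,H^\lam)$ satisfies (S) on $[0,T]$ with
constants $R,M,C_H$ and defect $\lam$. Here
\[
H^\lam(y,t,p,Y):=H\bigl(\psi_\lam(y),t,P_\lam(y)^Tp,P_\lam(y)^TYP_\lam(y)\bigr).
\]
\end{itemize}

The first result of this section is \cite[Theorem 4]{BLM}.

\begin{thm}[Key Estimate]\label{key}
Let $H$ be admissible and satisfy {\rm (A6), (A7)}. Let $u\in C(\cQ)$ solve
\eqref{local}, with $u(\cdot,0)=u_0$ and $u=-1$ for $|x|\ge R_T$. There are
$\ol\lam\in(0,\lam_0]$ and $M_2>0$ such that, with
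$\eta(t):=\eta_0-M_2\sqrt t$,
\begin{equation}\label{key-ineq}
u(\psi_\lam(z),t)\ge u(z,t)+\lam\eta(t)
\quad\text{if } |u(z,t)|\le\del_0/4,\ 0\le\lam\le\ol\lam .
\end{equation}
They depend only on $T$, $R_T$, $\nu$ and the constants in
{\rm (I1), (I2), (A6), (A7)}. In particular $\eta(t)>0$ for
$t<\ol t:=(\eta_0/M_2)^2$.
\end{thm}

\begin{proof}
Put $R:=R_T+1$. The function $u_2(y,t):=u(\psi_\lam(y),t)$ equals $-1$ for
$|y|\ge R$. By the chain rule, it solves \eqref{local} for the admissible
Hamiltonian
\[
H_2(y,t,p,Y):=H\Bigl(\psi_\lam(y),t,P_\lam^Tp,\;
P_\lam^TYP_\lam+\sum_kp_kD^2\xi_\lam^k(\psi_\lam(y))\Bigr).
\]
Differentiating the formula for $P_\lam$ shows that the sum has norm at most
$C_\nu\lam|p|$ for $|y|\le R$, with $C_\nu$ independent of $\lam$. By (A6) and
(A7), the pair $(H,H_2)$ satisfies (S) with defect $\lam$ and
$C=C_H+L_HC_\nu M$. Let $M_1,r_0$ be given by \eqref{constants}, and choose
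$\ol\lam\in(0,\lam_0]$ with
\[
M_1\ol\lam\sqrt T<r_0,\qquad \ol\lam(\eta_0+L\|\nu\|_\infty)\le\del_0/2 .
\]

For $t=0$, \eqref{key-ineq} follows from (I2). Let $t>0$, $\lam\le\ol\lam$ and
$|u(z,t)|\le\del_0/4$. Theorem \ref{distance} provides $x,y$ with
\[
u_0(x)\ge u(z,t),\qquad u_0(\psi_\lam(y))\le u(\psi_\lam(z),t),\qquad
|x-y|\le M_1\lam\sqrt t .
\]
We have $u_0(\psi_\lam(x))\ge u(z,t)+\lam\eta_0$. This follows from (I2) if
$u_0(x)\le\del_0$, and otherwise from
$u_0(\psi_\lam(x))\ge\del_0-\lam L\|\nu\|_\infty\ge\del_0/2+\lam\eta_0$.
Therefore
\[
u(\psi_\lam(z),t)\ge u_0(\psi_\lam(x))-2L|x-y|
\ge u(z,t)+\lam(\eta_0-2LM_1\sqrt t),
\]
and we take $M_2:=2LM_1$.
\end{proof}

The next lemma is all that we need to know about the fronts.

\begin{lem}[Estimate on Strips]\label{strip}
Let $u\in C(\R^N\times[0,t^*])$ equal $-1$ for $|x|\ge R_T$. Suppose that, for
some $\ul\eta>0$ and $\ol\lam\in(0,\lam_0]$,
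\[
u(\psi_\lam(x),t)\ge u(x,t)+\lam\ul\eta
\quad\text{if } |u(x,t)|<\del_0/4,\ 0\le\lam\le\ol\lam .
\]
Then there are $\del^*,M_3>0$ such that
\begin{equation}\label{strip-ineq}
\int_{\{|u(\cdot,t)|\le\del\}}g\,dx\le M_3\,\del\int_{\R^N}(g+|Dg|)\,dx
\end{equation}
for all $\del\in[0,\del^*]$, $t\in[0,t^*]$ and nonnegative
$g\in C^1(\R^N)\cap W^{1,1}(\R^N)$.
\end{lem}

\begin{proof}
It suffices to consider $\del>0$. Put $\lam:=3\del/\ul\eta$ and
$E:=\{u(\cdot,t)\ge-\del\}$. As $u$ is uniformly continuous, we can choose
$\del^*<\del_0/8$ so that $\del\le\del^*$ implies $\lam\le\ol\lam$ and
$|u(\psi_\lam(x),t)-u(x,t)|\le\del_0/8$ everywhere. Then $E$ is compact and
\begin{equation}\label{push}
\psi_\lam(E)\subset\{u(\cdot,t)>\del\}.
\end{equation}
Indeed, for $x\in E$, the value $u(\psi_\lam(x),t)$ is at least $2\del$ if
$u(x,t)<\del_0/4$, and at least $\del_0/8$ otherwise.

For $\mu\in[0,\lam]$, let
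\[
J(\mu):=\int_{\psi_\mu(E)}g\,dx=\int_Eg(\psi_\mu)\det D\psi_\mu\,dx .
\]
Differentiating under the integral sign gives
\[
J'(\mu)=\int_E\bigl(\langle Dg(\psi_\mu),\nu\rangle
+g(\psi_\mu)\,\tr(P_\mu D\nu)\bigr)\det D\psi_\mu\,dx .
\]
Changing variables back, we get $|J'|\le\Lambda\int_{\R^N}(g+|Dg|)\,dx$, where
\[
\Lambda:=\|\nu\|_\infty+\frac{N\|D\nu\|_\infty}{1-\lam_0\|D\nu\|_\infty}.
\]
By \eqref{push}, the left side of \eqref{strip-ineq} is at most $J(0)-J(\lam)$.
The lemma follows with $M_3:=3\Lambda/\ul\eta$.
\end{proof}

\section{Uniqueness for the Nonlocal Equation}

Let $\cX:=L^\infty(\cQ,[0,1])$. To each $\chi\in\cX$ is associated a Hamiltonian
$H[\chi]$, measurable in $t$ and continuous in $(x,p,X)$ for $p\ne0$, which
satisfies (A2), (A3) and (A5). Freezing the nonlocal term in \eqref{nonlocal}
leads to
\begin{equation}\label{frozen}
u_t+H[\chi](x,t,Du,D^2u)=0\ \text{ in } \Q,\qquad u(\cdot,0)=u_0 .
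\end{equation}
This problem is understood in the $L^1$-viscosity sense \cite{N,Bo}, which is the
usual viscosity sense when $H[\chi]$ is continuous. In addition to (I1) and (I2),
we take the following assumptions from \cite[Section 4]{BLM}.
\begin{itemize}
\item[(H1)] For each $\chi\in\cX$, the solution $u[\chi]$ of \eqref{frozen}
exists and is bounded and uniformly continuous. It equals $-1$ for $|x|\ge R_T$,
with $R_T$ independent of $\chi$.
\item[(H3)] $H[\chi]$ satisfies (A6), uniformly in $\chi$.
\item[(H4)] $H[\chi]$ satisfies (A7), uniformly in $\chi$.
\item[(H5)] For each $R>0$ there are $M,C>0$ such that all pairs
$(H[\chi_1],H[\chi_2])$ satisfy (S) on $[0,T]$ with defect
$\kap_{\chi_1,\chi_2}$, where either
\begin{align*}
\text{(i)}\quad&\kap_{\chi_1,\chi_2}(x,t)
=\int_{\R^N}|\chi_1-\chi_2|(y,t)\,dy,\qquad\text{or}\\
\text{(ii)}\quad&\kap_{\chi_1,\chi_2}(x,t)
=\int_0^t\!\int_{\R^N}G(x-y,t-s)|\chi_1-\chi_2|(y,s)\,dy\,ds .
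\end{align*}
Here $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ is the heat kernel.
\item[(H6)] For $\chi\in\cX$, let $\chi^n(x,t):=n\int_t^{t+1/n}\chi(x,s)\,ds$.
Then $H[\chi^n]$ satisfies (A1), and $u[\chi^n]\to u[\chi]$ uniformly on $\cQ$.
\end{itemize}
As in \cite{BLM}, the notation $u[\chi]$ includes uniqueness for the local
problem \eqref{frozen}; see the proof of Proposition 9 there. How $\chi$ is
extended beyond $T$ in (H6) plays no role. We do not need assumption (H2) of
\cite{BLM}, and we have kept only the one-sided inequality in (H5).

\begin{defn}[Weak and Classical Solutions \cite{BCLM1,BLM}]
A function $u\in C(\cQ)$ is a \emph{weak solution} of \eqref{nonlocal} if it
solves \eqref{frozen} for some $\chi\in\cX$ such that
\begin{equation}\label{weak}
\one_{\{u>0\}}\le\chi\le\one_{\{u\ge0\}}\quad\text{a.e.}
\end{equation}
It is \emph{classical} on a time interval if $\{u(\cdot,t)=0\}$ is a Lebesgue
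null set for almost every $t$ in that interval.
\end{defn}

By (H1), (H3), (H4) and (H6), Theorem \ref{key} applies to all the functions
$u[\chi^n]$, with the same $\ol\lam$, $\eta$ and $\ol t$. We can now state the
theorem of Barles, Ley and Mitake.

\begin{thm}[Short Time Uniqueness]\label{uniqueness}
If \eqref{nonlocal} has weak solutions, then they are classical and unique in
$\R^N\times[0,t_1]$, where $t_1=\min\{\ol t,T\}$.

The same conclusion holds for any $t_1\in(0,T]$ such that one weak solution $u$
satisfies
\begin{equation}\label{key-weak}
u(\psi_\lam(x),t)\ge u(x,t)+\lam\eta(t)
\quad\text{if } |u(x,t)|<\frac{\del_0}4,\ 0\le\lam\le\ol\lam,\ t<t_1,
\end{equation}
for some $\ol\lam\in(0,\lam_0]$ and some continuous
$\eta:[0,t_1)\to(0,\infty)$.
\end{thm}

\begin{rem}
By the second assertion, uniqueness lasts as long as the key estimate does,
whatever the value of $M_2$. So the whole time interval of
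\cite[Theorem 10]{BLM} is covered. Our $M_2$ involves $T$ and, through $C_\nu$, a
local bound on $D^2\nu$. Both also enter the proof of \cite[Theorem 4]{BLM},
although they are not listed in its statement.
\end{rem}

\begin{proof}[Proof of Theorem {\rm\ref{uniqueness}}]
Apply \eqref{key-ineq} to $u[\chi^n]$ and let $n\to\infty$. This shows that every
weak solution satisfies \eqref{key-weak} with $t_1=\min\{\ol t,T\}$. So it is
enough to prove the second assertion.

Let $u_1=u[\chi_1]$ be a weak solution satisfying \eqref{key-weak}.
Lemma \ref{strip} applies to it on $[0,t^*]$ for each $t^*<t_1$. Taking $\del=0$
and $g>0$, we see that $\{u_1(\cdot,t)=0\}$ is a null set for every $t<t_1$. Thus
$u_1$ is classical.

Let $u_2=u[\chi_2]$ be any weak solution, and put
\[
m(t):=\max_{\R^N\times[0,t]}|u_1-u_2|,\qquad
t_0:=\max\{t\in[0,t_1]\mid m(t)=0\}.
\]
The function $m$ is continuous and nondecreasing, and $m(0)=0$. Suppose that
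$t_0<t_1$. Fix $t^*\in(t_0,t_1)$, and let $\del^*,M_3$ be given by
Lemma \ref{strip} for $u_1$. Moving $t^*$ closer to $t_0$, we may assume that
$m(t^*)\le\del^*$.

\smallskip
\noindent
{\it 1. The defect is of order $m$.}
Where $|u_1(y,s)|>m(s)$, the two solutions have the same strict sign. By
\eqref{weak},
\[
|\chi_1-\chi_2|(y,s)\le\one_{\{|u_1(\cdot,s)|\le m(s)\}}(y)\quad\text{a.e.}
\]
We now use \eqref{strip-ineq} with $\del=m(s)$. In case (i), let $g$ be a fixed
cutoff function equal to $1$ on $B(0,R_T)$, a ball which contains the strip. In
case (ii), take $g=G(x-\cdot,t-s)$ and integrate in $s$, noting that
\begin{equation}\label{heat}
\int_0^T\!\int_{\R^N}(G+|DG|)\,dy\,ds
\le\int_0^T\Bigl(1+\sqrt{\frac N{2s}}\Bigr)ds<\infty .
\end{equation}
In both cases there is a constant $C_1>0$ such that
\[
\kap_{\chi_1,\chi_2}(x,t)\le C_1m(t)
\quad\text{for all } x \text{ and a.e. } t\in[0,t^*].
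\]
By Fubini's theorem, with a translation in time in case (ii), we deduce that for
$t\le t^*-1/n$,
\begin{equation}\label{defect}
\kap_{\chi_1^n,\chi_2^n}(x,t)
\le n\int_0^{1/n}\kap_{\chi_1,\chi_2}(x,t+\sigma)\,d\sigma
\le C_1m(t+1/n).
\end{equation}

\smallskip
\noindent
{\it 2. Conclusion.}
Let $M_1,r_0$ be the constants \eqref{constants} for (H5) with $R=R_T$. Choose
$\tau\in(t_0,t^*)$ so close to $t_0$ that $\theta:=M_1C_1\sqrt{\tau-t_0}$
satisfies $\theta\del^*<r_0$ and $L\theta<1$. Since $m=0$ on $[0,t_0]$, the
numbers
\[
\ell_n:=M_1C_1\Bigl(\int_0^\tau m(t+1/n)^2\,dt\Bigr)^{1/2}
\]
satisfy $\lim_n\ell_n\le\theta m(\tau)<r_0$. By (H5) and \eqref{defect},
Theorem \ref{distance} applies for large $n$ to $u[\chi_1^n]$ and $u[\chi_2^n]$,
in either order. It gives
\[
|u[\chi_1^n]-u[\chi_2^n]|\le L\ell_n\quad\text{on } \R^N\times[0,\tau].
\]
Letting $n\to\infty$, we obtain $m(\tau)\le L\theta\,m(\tau)$. Hence $m(\tau)=0$,
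which contradicts the definition of $t_0$. So $t_0=t_1$.
\end{proof}

\section{Applications}

The assumptions of Section 4 are checked in \cite[Section 5]{BLM} for the three
models of the Introduction, by computations like that of Example \ref{example}.
Dislocation dynamics and volume-dependent velocities fall under (H5)(i), and the
FitzHugh-Nagumo type system under (H5)(ii). Theorem \ref{uniqueness} can be
substituted for \cite[Theorem 10]{BLM} in each of these applications.

The proof uses the form of the heat kernel only through \eqref{heat}.
Theorem \ref{uniqueness} therefore remains true if $G$ is replaced in (H5)(ii) by
any nonnegative kernel in $L^1(0,T;W^{1,1}(\R^N))$ which is $C^1$ in space.

\section{Appendix}

For completeness, we recall the usual proof of the invariance property. Let $u$
be a continuous subsolution, and let $\Theta$ be smooth with $\Theta'>0$. If
$\varphi$ touches $\Theta(u)$ from above, then $\Theta^{-1}(\varphi)$ touches $u$
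from above. Since $H_*$ also satisfies (A5), the chain rule shows that
$\Theta(u)$ is a subsolution. Take
\[
\Theta_k(r):=\bigl(1+e^{-k(r-a)-\sqrt k}\bigr)^{-1}.
\]
The upper half-relaxed limit of $\Theta_k(u)$ as $k\to\infty$ is
$\one_{\{u\ge a\}}$, which is thus a subsolution by stability
\cite[Section 6]{CIL}. For supersolutions, change the sign of $\sqrt k$ and take
the lower half-relaxed limit, which is $\one_{\{u>a\}}$.

\end{document}
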